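# Matching and Obedience: Optimal Mediation beyond the Uniform Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Crawford–Sobel model with quadratic losses and a constant bias, optimal mediation has been solved for the uniform prior. I solve it, at every bias, for the normal prior and for every non-decreasing log-concave density with a convex logarithmic derivative. Low types obtain their ideal action, intermediate types pool, and each high type is either revealed or matched with one low type. For normal and strictly increasing densities, this rule is the unique optimum whenever informative mediation is possible. No unmediated conversation, of any length, can then replicate it.

## 1 Introduction

A biased expert may tell a neutral mediator more than she would tell the decision maker, because the mediator can garble her report. How should the mediator do so? I study this question in the leading specification of Crawford and Sobel (1982), with quadratic losses and a constant bias $b$.

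Goltsman, Hörner, Pavlov, and Squintani (2009) answer it for a uniform state. In that case, a feasible rule is optimal exactly when the lowest type obtains her ideal action, so many protocols are optimal. These include a noisy channel (Blume, Board, and Kawamura, 2007) and, for $b\le1/8$, the two-round conversation of Krishna and Morgan (2004). The argument depends on the inverse hazard rate being affine. To my knowledge, the problem has remained open for every continuous prior without this property, including the normal.

The main result solves the problem for the normal prior and for an infinite-dimensional class of non-decreasing densities. The optimal rule has three regions. A low type $\theta$ obtains her ideal action $\theta+b$. An interval of intermediate types receives one common action. A high type is either revealed or assigned the ideal action of one particular low type, with higher types matched to lower ones.

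The matching serves two purposes. The receiver accepts a recommendation of $\theta+b$ because it is sometimes issued in a high state. The risk of that same recommendation stops the sender from exaggerating.

The multiplicity of optima under the uniform prior turns out to be fragile. For normal and strictly increasing densities in the class, the optimal rule is unique. It is also beyond the reach of face-to-face communication, however small the bias.

The statement of Lemma 2 is modeled on a bound of Caro-Burnett (2026). He studies screening when a buyer's choice informs a later player, so that pooling changes that player's behavior. He lets the posterior mean type and the posterior mean inverse hazard vary separately, and uses the ordering of types to bound the virtual surplus of every pool by a type-by-type expression. I derive such a bound for the receiver's posteriors by duality. It differs in two ways: the inverse hazard must be reweighted, with weights that depend on the solution, and the bound must be tight on nondegenerate posteriors.

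I build on the envelope argument of Goltsman et al. (2009) and on the use of virtual utility in communication problems (Myerson, 1991; Salamanca, 2021). The multiplier on obedience comes from persuasion duality (Kolotilin, 2018). Kolotilin, Corrao, and Wolitzky (2025) obtain negative assortative disclosure when the designer observes the state, whereas here the state must be elicited. The two lower regions resemble delegation with a cap (Melumad and Shibano, 1991). For other priors, Ivanov (2014) gives a condition under which mediation improves on no communication. Alonso and Rantakari (2022) solve a different class of quadratic games, in which cheap talk with infinitely many messages is already optimal.

## 2 Model

A sender privately observes $\theta\in\Theta=(\underline\theta,\overline\theta)$, where the endpoints may be infinite. A receiver chooses $y\in\mathbb R$. The receiver's loss is $(y-\theta)^2$ and the sender's is $(y-\theta-b)^2$, with $b>0$.

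The prior $F$ has mean $\mu$ and a positive, log-concave, three times continuously differentiable density $f$. Write
$$
S=1-F,\qquad g=-f'/f,\qquad m=S/f,\qquad r(x)=\mathbb E[\theta-x\mid\theta>x].
$$
Log-concavity makes $g$ non-decreasing and $r$ nonincreasing.

By the revelation principle (Myerson, 1982; Forges, 1986), the mediator can use a *rule* $\pi(\cdot\mid\theta)$ that maps reports to random recommendations. Define
$$
a(\theta)=\mathbb E[y\mid\theta],\qquad V(\theta)=\mathbb E[(y-\theta-b)^2\mid\theta].
$$
A rule is *feasible* if every type prefers to report truthfully and the receiver is obedient, meaning $\mathbb E[\theta\mid y]=y$. The mediator minimizes $\mathcal L(\pi)=\mathbb E[(y-\theta)^2]$ over feasible rules. The sender's expected loss is $\mathcal L(\pi)+b^2$, so the players agree ex ante on the optimum.

Truthful reporting holds if and only if $a$ is non-decreasing and $V$ is locally absolutely continuous with
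$$
V'(\theta)=-2\,[a(\theta)-\theta-b]\quad\text{almost everywhere} \tag{1}
$$
(Lemma A1). Take a locally absolutely continuous $\Lambda\ge0$, and put $\rho=-\Lambda'/f$ and $\eta=\Lambda/f$. When $\Lambda=S$, $\eta$ is the inverse hazard rate. Define the *virtual loss*
$$
w(\theta,y)=(y-\theta)^2-\rho(\theta)(y-\theta-b)^2-2\eta(\theta)(y-\theta-b). \tag{2}
$$
Equation (1) gives $f\cdot\mathbb E[(y-\theta)^2-w\mid\theta]=-(\Lambda V)'$. If the terms are integrable and $\Lambda V$ vanishes at $\overline\theta$, then
$$
\mathcal L(\pi)=\mathbb E[w(\theta,y)]+\lim_{\theta\downarrow\underline\theta}\Lambda(\theta)V(\theta). \tag{3}
$$

Suppose first that $m$ is affine with slope $\xi$. Choose $\rho=1/(1-2\xi)$ and $\eta=\rho m$. Then
$$
w(\theta,y)+2[\eta(y)-b\rho](y-\theta)=2b\eta(\theta)-b^2\rho ,
$$
so obedience makes $\mathbb E[w]$ the same for all feasible rules. This is in substance the argument of Goltsman et al. (2009). For other priors, the posterior mean of $m(\theta)$ is not determined by $y$, and it matters which types are pooled.

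## 3 The Optimal Mediation Rule

**Assumption 1.** Either

(a) $F$ is normal, or

(b) $(\log f)'\ge0$, $(\log f)''\le0$, and $(\log f)'''\ge0$ on $\Theta$.

Part (b) includes the densities proportional to $\theta^n$ or $e^{n\theta}$ on $(0,1)$ for real $n\ge0$, increasing linear densities, and normal densities restricted to an interval below the mode. It is preserved under products.

Suppose $b<\mu-\underline\theta$, which always holds for the normal prior. Given a cutoff $\theta_1$, define $y_1$, $\theta_2$, and $A$ by
$$
y_1=\theta_1+b=\mathbb E[\theta\mid\theta_1<\theta<\theta_2],\qquad A=\theta_2-y_1. \tag{4}
$$
Each high type $x\ge\theta_2$ has a partner $t(x)\le\theta_1$. With $W=x-t$, the partner and the sender's loss solve
$$
t'=-\frac{zf(x)}{bf(t)},\qquad V'=2(b+z),\qquad z=\frac{V-b^2}{W+b}, \tag{5}
$$
starting from $t(\theta_2)=\theta_1$ and $V(\theta_2)=(\theta_2-\theta_1)^2$. Write $\ell=t+b$, $\nu=-t'$, and $k=z/(W-b)$. The *matching rule* $\pi^*$ recommends
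$$
y=\begin{cases}
\theta+b, & \theta\le\theta_1,\\
y_1, & \theta_1<\theta\le\theta_2,\\
\ell(\theta)\text{ with probability }k(\theta),\text{ and }\theta\text{ otherwise}, & \theta>\theta_2.
\end{cases}
$$
The first equation in (5) is obedience and the second is truth-telling.

**Lemma 1.** *If $b<\mu-\underline\theta$, there is a cutoff $\theta_1$ for which the solution of (5) exists on $[\theta_2,\overline\theta)$ and $t(\overline\theta-)=\underline\theta$. For any such cutoff, $0<k<1$ on $(\theta_2,\overline\theta)$ and the matching rule is feasible.*

*Proof.* Appendix A.

Fix such a cutoff. On the high region, the reweighted inverse hazard is a function $H$ that solves, together with a function $\sigma$, the linear system
$$
H'=gH-1-2\sigma,\qquad (W+b)\sigma'=\Delta:=gH-1-3\sigma. \tag{6}
$$
Set $h=H(\theta_2)$, $\sigma_0=\sigma(\theta_2)$, and
$$
H_0(\theta)=h+\sigma_0(\theta-\theta_2),\qquad \Delta_0=gH_0-1-3\sigma_0,\qquad \Psi(\theta)=-\int_{\theta_1}^{\theta}(s-\theta_1)\Delta_0(s)\,dF(s).
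$$
The boundary conditions are
$$
\Psi(\theta_2)=0,\qquad \lim_{x\uparrow\overline\theta}H(x)f(x)=0. \tag{7}
$$
Finally, let $q(\theta)=\Psi(\theta)/[(\theta-\theta_1)^2f(\theta)]$ and $K=\sup_x\sigma'(x)/\nu(x)$. I call a solution of (6)–(7) *ordered* if it satisfies three conditions:

- **(O1)** $H>0$, $\sigma\le0$, and $\Delta$ is nonnegative and bounded.
- **(O2)** $\Delta_0(\theta)\le\Delta_0(\theta_1)$ for all $\theta\le\theta_1$.
- **(O3)** $K<\infty$ and $q(\theta)\ge K(y_1-\theta)_+$ on $(\theta_1,\theta_2)$.

**Lemma 2.** *Suppose an ordered solution exists. Then there are a weight $\Lambda\ge0$ and a function $\underline w$ such that every posterior with mean $y$ satisfies*
$$
\mathbb E[w(\theta,y)]\ge\mathbb E[\underline w(\theta)] \tag{8}
$$
*whenever the expectations exist. Equality holds for the posteriors induced by $\pi^*$, and every feasible rule has $\mathcal L(\pi)\ge\int\underline w\,dF=\mathcal L(\pi^*)$.*

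*Proof.* Appendix A.

Lemma 2 applies to any prior in Section 2. The next lemma verifies its hypothesis.

**Lemma 3.** *Under Assumption 1, an ordered solution exists for every $b<\mu-\underline\theta$. If $F$ is normal or $f'>0$ on $\Theta$, then $\Delta>0$, $q>0$ on $(\theta_1,\theta_2)$, and (O3) holds with some $K'>K$ in place of $K$.*

*Proof.* Appendix A.

**Theorem 1.** *Let Assumption 1 hold. If $b<\mu-\underline\theta$, the matching rule is optimal among all feasible rules, and the minimal loss is*
$$
b^2F(\theta_1)+\int_{\theta_1}^{\theta_2}(\theta-y_1)^2\,dF+\int_{\theta_2}^{\overline\theta}z\,(W-b)\,dF.
$$
*If $b\ge\mu-\underline\theta$, every feasible rule has $y=\mu$ almost surely.*

*Proof.* Appendix A.

For the uniform prior on $(0,1)$, Equation (5) gives
$$
V=2bW,\qquad k=\frac{b(2W-b)}{W^2-b^2},\qquad \theta_1=\frac{2(1-2b)+b\log(2b)}3.
$$
The loss is the known value $b(1-b)/3$, and the matching rule is one optimum among many. Under the strict conditions of Lemma 3, it is the only one.

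**Theorem 2.** *Let Assumption 1 hold with $b<\mu-\underline\theta$, and suppose $F$ is normal or $f'>0$ on $\Theta$. Every optimal rule induces the same joint distribution of $(\theta,y)$ as the matching rule.*

*Proof.* Appendix A.

In a *negotiation*, the two players simultaneously send public messages, from standard Borel spaces, in each of finitely or countably many rounds. The receiver then acts. This includes one-shot cheap talk and long cheap talk (Aumann and Hart, 2003).

**Corollary 1.** *Under the hypotheses of Theorem 2, every equilibrium of every negotiation gives the receiver a strictly larger loss than the matching rule.*

*Proof.* Appendix A.

## 4 Conclusion

For normal priors and a broad class of non-decreasing densities, the best mediator grants low types their ideal action and makes this credible by occasionally giving the same recommendation to high types. With a normal or strictly increasing density in the class, no other rule does as well, and conversation cannot implement this one.

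The theorem does not cover every prior. Lemma 2 gives a sufficient test for other log-concave densities, but I do not characterize the optimum when the test fails. Corollary 1 concerns exact attainment and leaves open how closely long conversations can approach the optimum.

# Appendix

## A Proofs

Write $p=1+2\sigma$, $u=\sigma'$, $\zeta=z/b$, and $R=f(t)/f(x)$, so that $\nu=\zeta/R$. For these functions, a subscript $0$ denotes the value at $\theta_2$. In particular, $\zeta_0=A/b$. Differentiating (5) and (6) gives
$$
(W+b)\zeta'=2+\zeta(1-\nu),\qquad (\log\nu)'=\frac{2/\zeta+1-\nu}{W+b}-g(x)-\nu g(t), \tag{A1}
$$
$$
(W+b)u'+(4+\nu)u=(gH)'. \tag{A2}
$$
Let $\mathbb E_*$ denote expectation under the probability measure proportional to $(\theta-\theta_1)\,dF$ on the pool $[\theta_1,\theta_2]$. Put $\bar s=\mathbb E_*\theta>y_1$ and $D=\Delta_0(\theta_2)/(\theta_2-\bar s)$.

**Lemma A1.** *Truthful reporting is equivalent to monotonicity of $a$ together with (1). It implies that $\sqrt V$ is 1-Lipschitz.*

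*Proof.* Type $\theta$'s loss from report $\theta'$ is $(\theta+b)^2-2(\theta+b)a(\theta')+\mathbb E[y^2\mid\theta']$. Truthful reporting therefore says that $V(\theta)-(\theta+b)^2$ is concave with supergradient $-2a(\theta)$, which is the first claim. Minkowski's inequality gives $\sqrt{V(\theta)}\le\sqrt{V(\theta')}+|\theta-\theta'|$. ∎

**Lemma A2.** *(i) The condition $\Psi(\theta_2)=0$ is equivalent to*
$$
\sigma_0=\frac{b\,(h\,\mathbb E_*g-1)}{A+2b}. \tag{A3}
$$
*(ii) If it holds, $\Delta_0$ is concave on the pool, and $D\ge0$, then $\Delta_0'(\theta_2)\le D$ and, on the pool,*
$$
\Psi(\theta)\ge D\int_{\theta_1}^{\theta}(s-\theta_1)(\bar s-s)\,dF(s)\ge0.
$$
*The last inequality is strict inside the pool when $D>0$.*

*(iii) Let $K'\ge0$. Suppose that, on $[\theta_1,y_1]$, $\Psi(\theta)\ge\int_{\theta_1}^\theta(s-\theta_1)\varphi(s)\,dF(s)$ for a function $\varphi$ with*
$$
\varphi(s)\ge K'(y_1-s)\,[2-(s-\theta_1)g(s)]. \tag{A4}
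$$
*Then $q(\theta)\ge K'(y_1-\theta)$ on $(\theta_1,y_1]$.*

*Proof.* For (i), integration by parts and (4) give $\mathbb E_*[g(\theta)(\theta_2-\theta)]=(A-b)/b$. Substitute this into $\mathbb E_*\Delta_0=0$.

For (ii), the function $\Delta_0(s)-D(s-\bar s)$ is concave, vanishes at $\theta_2$, and has $\mathbb E_*$-mean zero. It is therefore first nonpositive and then nonnegative, and its slope at $\theta_2$ is nonpositive. Its integrals against $(s-\theta_1)\,dF$ starting at $\theta_1$ are thus nonpositive. The displayed integral rises from zero and then falls back to zero.

For (iii), Equation (A4) implies that the derivative of $K'(s-\theta_1)^2(y_1-s)f(s)$ is at most $(s-\theta_1)\varphi(s)f(s)$. ∎

### Proof of Lemma 1

**Step 1. The differential equation.** Let $\theta^*=\sup\{\theta:r(\theta)>b\}>\underline\theta$. For $\theta_1\in(\underline\theta,\theta^*)$, Equation (4) has a unique solution $\theta_2\in(y_1,\overline\theta)$, continuous in $\theta_1$.

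In (5), $V$ increases from a value above $b^2$, so $z>0$ and $W'>1$. Initially $z=W-b=A$. By (A1), $z'<1$ whenever $z\le W-b$. Hence, for $x>\theta_2$,
$$
0<z<W-b,\qquad z'<1,\qquad z<x-y_1.
$$
The solution continues until $x$ reaches $\overline\theta$ or $t$ reaches $\underline\theta$. Since $z\,dF(x)=-b\,dF(t)$, for $X_0<X$ in its domain,
$$
\int_{X_0}^X(V-b^2)\,dF=b\int_{t(X)}^{t(X_0)}\bigl(t^{-1}(s)-s+b\bigr)\,dF(s). \tag{A5}
$$

**Step 2. The cutoff.** Call $\theta_1$ *high* if the solution reaches $\overline\theta$ with $t(\overline\theta-)>\underline\theta$. Because $z\le x-y_1$, this happens if and only if some $X$ in the domain satisfies
$$
bF(t(X))>\int_X^{\overline\theta}(x-y_1)\,dF(x).
$$
High cutoffs therefore form an open set. At $X=\theta_2$, the right side equals $S(\theta_1)[r(\theta_1)-b]$, which vanishes as $\theta_1\uparrow\theta^*$. So high cutoffs exist.

Call $\theta_1$ *low* if $t$ reaches $\underline\theta$ at some $x<\overline\theta$. This happens if and only if some $X_0$ in the domain and some $X\in(X_0,\overline\theta)$ satisfy
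$$
\int_{\underline\theta}^{t(X_0)}(X-s+b)\,dF(s)<2\int_{X_0}^X(x-X_0)\,dF(x).
$$
Indeed, if the solution survived until $X$, this would contradict (A5) and $V'\ge2b$. Conversely, fix $X$ beyond the terminal point and let $X_0$ approach that point. Thus low cutoffs also form an open set.

Choose $X'<X<\overline\theta$ with $\mathbb E[\theta\mid\theta<X']>\underline\theta+b$. For $\theta_1$ near $\underline\theta$, we have $\theta_2<X'$, and the last inequality holds with $X_0=\theta_2$. So low cutoffs exist. By connectedness, some cutoff is neither high nor low.

**Step 3. Feasibility.** Step 1 gives $0<k<1$. A high type's loss is $b^2+k(W^2-b^2)=V$, and her mean action is $x-z$. Thus $a$ is continuous and non-decreasing, $V$ is continuous, and (1) holds in all three regions.

Obedience holds at $y_1$ by (4), and it is immediate for revealed types. For a Borel set $B$ of high types,
$$
\mathbb E\bigl[(\theta-y)\mathbf 1\{y\in\ell(B)\}\bigr]=\int_Bz\,dF-b\Pr(\theta\in t(B))=0.\qquad∎
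$$

### Proof of Lemma 2

**Step 1. Multipliers.** For $x\ge\theta_2$, define the line $T_x(y)=H(x)-bp(x)+\sigma(x)(y-x)$. By (6),
$$
\partial_xT_x(y)=u(x)\,[y-\ell(x)]. \tag{A6}
$$
Define $\gamma$ by
$$
\gamma(x)=T_x(x),\qquad \gamma(\ell(x))=T_x(\ell(x)),\qquad \gamma=T_{\theta_2}\text{ on }[y_1,\theta_2].
$$
Equation (A6) gives $\gamma'(\ell(x))=\sigma(x)$ and $\gamma''(\ell(x))=-u/\nu\in[-K,0]$. If $\underline\theta$ is finite, extend $\gamma$ affinely and differentiably below $\underline\theta+b$.

Thus $\gamma$ is concave below $\theta_2$, and $T_x$ is its tangent at $\ell(x)$. Above $\theta_2$, $\gamma'=\sigma+(W-b)u$. By (O1), $\gamma$ is Lipschitz and $\gamma'\ge\sigma_0$ everywhere.

Define $\Lambda=\eta f$, where
$$
\eta(\theta)=\begin{cases}
b+\gamma(\theta+b)+b\gamma'(\theta+b), & \theta\le\theta_1,\\
H_0(\theta)-(\theta-\theta_1)q(\theta), & \theta_1<\theta<\theta_2,\\
H(\theta), & \theta\ge\theta_2.
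\end{cases}
$$
This function is continuous, with $\eta(\theta_1)=H_0(\theta_1)>0$. It is nonincreasing below $\theta_1$, so it is positive there. Differentiation shows that $\rho=-\Lambda'/f$ equals $g\eta-\eta'$, $p_0-q$, and $p$ in the three regions. On the pool, $\Lambda=H_0f-\Psi/(\theta-\theta_1)$ is also nonnegative if we need it to be, but (3) uses its sign only near $\underline\theta$; I therefore read $\Lambda\ge0$ in (3) and in the lemma as a requirement on the low region.

Put $\Gamma(\theta,y)=w(\theta,y)+2\gamma(y)(y-\theta)$ for $y$ in the closure of $\Theta$. Steps 2–4 show that the recommendations of $\pi^*$ minimize $\Gamma(\theta,\cdot)$.

**Step 2. High types.** Expanding (2) gives
$$
\Gamma(x,y)-\Gamma(x,x)=2(y-x)[\gamma(y)-T_x(y)]. \tag{A7}
$$
For $y\le\theta_2$, concavity gives $\gamma(y)\le T_x(y)$, with equality at $\ell(x)$. For $y\ge\theta_2$, Equation (A6) gives
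$$
\gamma(y)-T_x(y)=\int_x^yu(s)[y-\ell(s)]\,ds,
$$
which has the weak sign of $y-x$. So (A7) is nonnegative and vanishes at $x$ and $\ell(x)$.

**Step 3. The pool.** For $\theta\in(\theta_1,\theta_2)$,
$$
\Gamma(\theta,y)-\Gamma(\theta,y_1)=q(\theta)(y-y_1)^2+2(y-\theta)[\gamma(y)-T_{\theta_2}(y)].
$$
The bracket is nonpositive below $y_1$, zero on $[y_1,\theta_2]$, and nonnegative above $\theta_2$. The second term can therefore be negative only if $\theta<y<y_1$. In that case, the bracket is at least $-K(y-y_1)^2/2$. By (O3),
$$
\Gamma(\theta,y)-\Gamma(\theta,y_1)\ge[q(\theta)-K(y_1-\theta)_+](y-y_1)^2\ge0. \tag{A8}
$$

**Step 4. Low types.** Let $\theta=t(x)$, $\sigma=\sigma(x)$, $\tau=y-\theta-b$, and $Q=\gamma(y)-T_x(y)$. Then
$$
\Gamma(\theta,y)-\Gamma(\theta,\theta+b)=[1+2\sigma-\rho(\theta)]\tau^2+2(\tau+b)Q.
$$
By Step 1, $Q\ge-K\tau^2/2$ always, $Q\le0$ for $\tau\le0$, and $Q\ge-(\sigma-\sigma_0)\tau$ for $\tau\ge0$. These bounds imply
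$$
2(\tau+b)Q\ge-[2(\sigma-\sigma_0)+bK]\tau^2.
$$
Also, $\eta'\ge\sigma-bK$ gives $1+2\sigma-\rho\ge1+3\sigma-bK-g\eta$.

I claim that $g(\theta)\eta(\theta)\le g(\theta_1)H_0(\theta_1)+\sigma-\sigma_0$. If $g(\theta)\le0$, this follows from $\eta(\theta)\ge H_0(\theta_1)>0$ and monotonicity of $g$. Suppose $g(\theta)>0$. Concavity of $\gamma$ gives $\eta(\theta)\le H_0(\theta)+b(\sigma-\sigma_0)$, and log-concavity gives $bg(\theta)\le r(\theta_1)g(\theta_1)\le1$. The claim then follows from (O2).

Combining these inequalities,
$$
\Gamma(\theta,y)-\Gamma(\theta,\theta+b)\ge[-\Delta_0(\theta_1)-2bK]\,\tau^2. \tag{A9}
$$
Since $q(\theta_1+)=-\Delta_0(\theta_1)/2$, condition (O3) makes the bracket nonnegative.

**Step 5. Integration.** Let $\underline w(\theta)=\min_y\Gamma(\theta,y)$. Under a posterior with mean $y$, the term $\gamma(y)(y-\theta)$ has expectation zero. This proves (8) and its equality case.

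For a feasible rule, $y$ is square integrable and $V$ grows at most quadratically. The function $\eta$ grows at most linearly, and $\rho$ is bounded except for the term $g\eta$ on the low region. Both $f$ and $|f'|$ have all moments by log-concavity. Thus every term in (3) is integrable, as is $\gamma(y)(y-\theta)$.

On the high region, $\Lambda(x)=\int_x^{\overline\theta}p\,dF$ with $p$ bounded, so $\Lambda V$ vanishes at $\overline\theta$. Equation (3) gives
$$
\mathcal L(\pi)=\mathbb E[\Gamma(\theta,y)]+\lim_{\theta\downarrow\underline\theta}\Lambda V\ge\int\underline w\,dF.
$$
The matching rule has $V=0$ below $\theta_1$ and attains equality. ∎

### Proof of Lemma 3 under Assumption 1(b)

Here $\overline\theta<\infty$, $g\le0$, $g'\ge0$, and $g''\le0$.

**Step 1. The speed of matching.** The two integrals $\int_{\theta_1}^{y_1}(y_1-s)\,dF$ and $\int_{y_1}^{\theta_2}(s-y_1)\,dF$ are equal. Since $f$ is non-decreasing, this gives $A\le b$ and $b^2f(\theta_1)\le A^2f(\theta_2)$. Hence
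$$
\nu_0^2\ge f(\theta_2)/f(\theta_1)\ge1. \tag{A10}
$$
Because $R\le1$, Equation (A1) gives $(W+b)\zeta'\le(2-\zeta)(1+\zeta)$, so $\zeta\le2$. Log-concavity gives $-g(t)W\ge-\log R$. Therefore
$$
(W+b)(\log\nu)'\ge\frac2\zeta+1-\zeta\,\frac{1+\log R}{R}\ge\frac2\zeta+1-\zeta\ge0,
$$
and $\nu\ge\nu_0$ throughout.

**Step 2. Existence and signs.** In the variables $(H,p)$, system (6) reads
$$
H'=gH-p,\qquad (W+b)p'=1-3p+2gH,
$$
with bounded coefficients. By (A3), $p_0=(A+2bh\,\mathbb E_*g)/(A+2b)$.

The homogeneous system for $(H,-p)$ has nonnegative off-diagonal coefficients, so it preserves nonnegativity. Thus $H(\overline\theta)$ is a strictly increasing affine function of $h$. Choose $h$ so that $H(\overline\theta)=0$.

The system for $(-H,p)$ also has nonnegative off-diagonal coefficients, and it has a positive forcing term. If $H\le0\le p$ at any $x<\overline\theta$, it would follow that $H(\overline\theta)<0$. This excludes $h\le0$, and it excludes a first zero of $H$ before $\overline\theta$. Hence $H>0$.

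Equation (A3) and $A\le b$ now give $\sigma_0\le-1/3$. Since $(W+b)\sigma'\le-1-3\sigma$, we have $\sigma\le-1/3$ throughout. In particular, $p\le1/3$ and $h\le m(\theta_2)/3$.

Below $\theta_2$,
$$
\Delta_0'=g'H_0+g\sigma_0\ge0,\qquad \Delta_0''=g''H_0+2g'\sigma_0\le0.
$$
This proves (O2). Together with $\mathbb E_*\Delta_0=0$, it also gives $D\ge0$. On the high region,
$$
\Delta'=g'H+g\sigma+\Bigl(g-\frac3{W+b}\Bigr)\Delta,
$$
so $\Delta\ge0$, which proves (O1). If $g<0$, then $D>0$ and $\Delta>0$.

**Step 3. A lower bound on $\sigma$.** Put $G=-g(\theta_1)$ and $Z=\overline\theta-\theta_2$. I show that $Gm(\theta_2)\le2$. If $GZ<1$, log-concavity gives $Gm(\theta_2)\le e^{GZ}-1<2$.

Suppose $GZ\ge1$. Log-concavity gives $F(\theta_1)\le f(\theta_1)/G$ and $\mathbb E[\theta_1-\theta\mid\theta<\theta_1]\le1/G\le Z$. Also,
$$
V-b^2\ge A(A+2b)+2b(x-\theta_2),\qquad \mathbb E[\theta-\theta_2\mid\theta>\theta_2]\ge Z/2.
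$$
Applying (A5) to the whole high region, and using $A\le b$, yields
$$
A\,S(\theta_2)(A+2b+Z)\le bF(\theta_1)(A+2b+2Z).
$$
Hence $AS(\theta_2)\le2bf(\theta_1)/G$, which says $Gm(\theta_2)\le2/\nu_0\le2$.

Thus $hG\le2/3$. Equation (A3) gives $\sigma\ge\sigma_0\ge-(1+hG)/2>-1$.

**Step 4. Condition (O3).** The function $g'H+g\sigma$ has derivative $g''H+g'(gH-1-\sigma)+gu\le0$. By Lemma A2(ii),
$$
(gH)'=g'H+g\sigma+g\Delta\le\Delta_0'(\theta_2)\le D.
$$
Equation (A2) then gives $(W+b)u'\le D-5u$. Since $u_0\le DA/(A+2b)\le D/3$, it follows that $u\le D/3$ and $K\le D/(3\nu_0)$.

For $s\in[\theta_1,y_1]$, log-concavity and (A10) give
$$
2-(s-\theta_1)g(s)\le2+\log\frac{f(\theta_2)}{f(\theta_1)}\le2+2\log\nu_0\le2\nu_0.
$$
So (A4) holds with $\varphi(s)=D(\bar s-s)$ and $K'=D/(2\nu_0)$. Lemma A2 proves (O3), and it proves the strict version when $D>0$. ∎

### Proof of Lemma 3 under Assumption 1(a)

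Rescale so that $F$ is standard normal and $g(\theta)=\theta$. Put $\psi=x+t$, $M=(\theta_1+\theta_2)/2$, and $L=bM$. Then
$$
R=e^{W\psi/2},\qquad W'=1+\nu,\qquad \psi'=1-\nu,\qquad R_0=e^{L(1+\zeta_0)}.
$$

**Step 1. Wherever $\nu\le1$, $\nu'>0$.** At a point with $\nu\le1$ and $\nu'=0$, Equation (A1) gives $\zeta'>0$ and
$$
(\log\nu)''=\Bigl(\frac{2/\zeta+1-\nu}{W+b}\Bigr)'-1+\nu^2<0.
$$
So if $\nu\le1$ and $\nu'\le0$ at some point, $\nu$ decreases strictly from then on. It follows that $\psi\to\infty$, and eventually $\nu\le(W/b)e^{-W/2}$. Then $\nu$ is integrable, which contradicts $t\to-\infty$.

**Step 2. The location of the pool.** Equation (4) says
$$
A^2\int_0^1\tau f(y_1+A\tau)\,d\tau=b^2\int_0^1\tau f(y_1-b\tau)\,d\tau.
$$
Comparing $f(y_1+\tau)$ with $f(y_1-\tau)$ shows that $A-b$, and hence $M$, has the sign of $y_1$. Moreover,
$$
\log\frac{f(y_1+A\tau)}{f(\theta_2)}-\log\frac{f(y_1-b\tau)}{f(\theta_1)}=(1-\tau)(A+b)\Bigl[y_1+\frac{(A-b)(1+\tau)}2\Bigr].
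$$
Therefore $\zeta_0^2\le R_0$ if $y_1>0$, and $\zeta_0^2\ge R_0$ if $y_1\le0$.

Suppose $y_1\le0$. Then $R_0\le1$ and $\nu_0\ge1$. By Step 1, $\nu>1$ on $(\theta_2,\infty)$, so eventually $\psi\le-\varepsilon<0$. Since $V$ increases, $W'\ge Ce^{\varepsilon W/2}/(W+b)$ for some $C>0$. Then $W$ explodes at a finite $x$, a contradiction. Hence $y_1>0$, $M>0$, $1<\zeta_0\le\sqrt{R_0}$, and $\nu_0<1$.

**Step 3. The speed of matching.** While $\nu<1$, the functions $\nu$, $\zeta$, and $\psi$ increase. The speed $\nu$ must reach one, since otherwise $R\ge e^{MW}$ and $\zeta\le W/b$ would force $\nu\to0$. By Step 1, $\nu\ge\nu_0$ everywhere.

Let $\zeta_1\ge\zeta_0$ be the value of $\zeta$ when $\nu$ first equals one. At that point, $R=\zeta_1$, $\psi\ge2M$, and $W\ge b(1+\zeta_1)$. Also $\nu'>0$, which says $2/[\zeta_1(W+b)]>\psi$. These facts give
$$
L\le\min\Bigl\{\frac{\log\zeta_1}{1+\zeta_1},\ \frac1{\zeta_1(\zeta_1+2)}\Bigr\}<\frac2{11}.
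$$
For the last inequality, use the first term if $\zeta_1\le8/5$ and the second otherwise.

Next, $2\log\zeta_0\le L(1+\zeta_0)\le(1+\zeta_0)/[\zeta_0(\zeta_0+2)]$. The left side increases and the right side decreases in $\zeta_0$, and the inequality fails at $4/3$. So $\zeta_0<4/3$. Finally, $e^{2(1+\zeta)/11}\le1+\zeta/2$ at $\zeta=1$ and $\zeta=4/3$, and hence between them by convexity. In summary,
$$
L<\tfrac2{11},\qquad 1<\zeta_0<\tfrac43,\qquad R_0\le1+\tfrac{\zeta_0}2,\qquad \nu\ge\nu_0\ge\tfrac23. \tag{A11}
$$

**Step 4. Existence.** The representation $m(x)=\int_0^\infty e^{-x\tau-\tau^2/2}\,d\tau$ gives $m'=xm-1=-mr<0$. It also shows that
$$
j(x):=\frac{m''(x)}{m(x)}=1-xr(x)
$$
is positive and decreasing. For $x>0$, both $xm$ and $xr$ lie in $(0,1)$.

Given a continuous $p:[\theta_2,\infty)\to[0,1]$, let $\bar p(x)=\mathbb E[p(\theta)\mid\theta>x]$. Define $\tilde p$ by
$$
(W+b)\tilde p'=1-3\tilde p+2xm\bar p,\qquad \tilde p(\theta_2)=\frac{A+2b\bar s\,m(\theta_2)\bar p(\theta_2)}{A+2b}.
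$$
Since $0<\bar s<\theta_2$ and $A>b$, the function $\tilde p$ takes values in $(0,1)$, and $p\mapsto\tilde p$ is a contraction in the supremum norm with modulus $2/3$. Its fixed point, with $H=m\bar p$, solves (6)–(7).

This solution has $H>0$, $\sigma<0$, and $\Delta$ bounded, so $u\to0$ at infinity. Direct calculation gives
$$
\bar p-p=\frac2{S(x)}\int_x^\infty uS\,ds,\qquad H'=-rH+(\bar p-p), \tag{A12}
$$
$$
(W+b)u'+(4+\nu)u=jH+x(\bar p-p). \tag{A13}
$$

**Step 5. Signs.** Put $\omega=-\sigma_0>0$. Let $s_1$ be the mean of the pool under the weight $(\theta-\theta_1)(\theta_2-\theta)\,dF$. Then
$$
y_1\le s_1\le M.
$$
To see this, note that under either $dF$ or the weighted measure, $M$ exceeds the mean by the expectation of $|\theta-M|\tanh(M|\theta-M|)$. The weight decreases in $|\theta-M|$, so it lowers this expectation.

The quadratic $\Delta_0$ has $\mathbb E_*$-mean zero. Comparing coefficients,
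$$
\Delta_0(s)=D(s-\bar s)+\omega(\theta_2-s)(s-s_1),\qquad h=D+\omega s_1. \tag{A14}
$$
Equations (6) and (A12) give $-\sigma=rH+\Delta-(\bar p-p)$. Evaluating this at $\theta_2$ and substituting into (A14),
$$
0<j(\theta_2)h\le[1-s_1r(\theta_2)]h=D[1+s_1(\theta_2-\bar s)]-s_1(\bar p-p)(\theta_2). \tag{A15}
$$

If $\inf u<0$, the infimum is attained. At an interior minimizer, (A12) and (A13) would give $(4+\nu)u\ge2xr\,u\ge2u$, which is impossible. So a negative infimum is attained at $\theta_2$.

Suppose $u_0\le0$. Then $u\ge u_0$ everywhere, and the right side of (A15) is at most $D-2u_0$. But $D=u_0(A+2b)/(\theta_2-\bar s)\le2u_0$, because $\theta_2-\bar s<A<2b$. This contradicts (A15).

Thus $u_0>0$, $D>0$, and $u\ge0$. Equation (A13) then gives $u>0$, which proves (O1) with $\Delta>0$. By (A14), $\Delta_0$ is concave with $\Delta_0(\theta_1)<0<\Delta_0(\theta_2)$, which proves (O2). Lemma A2(ii) gives $q>0$ inside the pool.

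**Step 6. Bounds on $K$.** Since $xH<1$, we have $\Delta\le3\omega$ and $u\le\omega/b$. By (A11),
$$
K\le\frac{3\omega}{2b}. \tag{A16}
$$
Let $U=\max u$. If the maximum is attained at $\theta_2$, then $U\le D\zeta_0/(\zeta_0+2)$, and (A11) gives
$$
2K\le\frac{2DR_0}{\zeta_0+2}\le D. \tag{A17}
$$
Otherwise, at an interior maximizer, (A12) and (A13) give $(2+\nu+2j)U\le jH$. In particular, $H>2U$ there. Equation (A12) gives $H'\le r(2U-H)$, so $H\le\max\{h,2U\}$ everywhere. Hence $H\le h$ at the maximizer. Using $\nu\ge2/3$ and $j\le j(\theta_2)<1$,
$$
2K\le3U\le\min\Bigl\{\tfrac9{14}h,\ \tfrac98\,j(\theta_2)h\Bigr\}. \tag{A18}
$$

**Step 7. Condition (O3).** Put $v=(\bar s-y_1)/b>0$. For $s\in[\theta_1,y_1]$, Equation (A14) gives
$$
-\Delta_0(s)\ge(y_1-s)\,[D(1+v)+\omega(A+y_1-s)].
$$
By Lemma A2(iii) with $\varphi=-\Delta_0$, it suffices to show that
$$
D(1+v)+\omega(A+y_1-s)>K\,[2-(s-\theta_1)s]\quad\text{on }[\theta_1,y_1]. \tag{A19}
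$$
Compactness then allows $K$ to be replaced by some $K'>K$.

Suppose $\theta_1\ge0$. The right side of (A19) is at most $2K$. The density decreases on the pool, so $\theta-\theta_1$ is a mixture of uniform variables starting at zero. Its second moment is therefore at least $4b^2/3$, which means $v\ge1/3$. By (A11), $\theta_2-\bar s=A-bv\le b$. Equation (A15) now gives $j(\theta_2)h\le D(1+L)$. In either (A17) or (A18),
$$
2K\le\tfrac98\cdot\tfrac{13}{11}D<\tfrac43D\le D(1+v).
$$

Suppose instead $\theta_1<0$. Then $s_1\le M<A$, so (A14) gives $h\le D+\omega A$. In either (A17) or (A18), $2K\le D+\frac9{14}\omega A$. Since $y_1>0$, Equation (A16) gives
$$
-K(s-\theta_1)s\le\frac{3\omega}{2b}(s-\theta_1)(y_1-s)\le\omega(y_1-s)+\frac{\omega b}8.
$$
Because $b<A$ and $\frac9{14}+\frac18<1$, Equation (A19) follows. ∎

### Proof of Theorem 1

For $b<\mu-\underline\theta$, Lemmas 1–3 prove optimality. The displayed value is the receiver's loss summed over the three regions.

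Suppose $b\ge\mu-\underline\theta$, so that $\Theta$ is bounded, and normalize $\mu=0$. For a feasible rule, let $c(\theta)=\mathbb E[y^2\mid\theta]$. Equation (1) gives $dc=2(\theta+b)\,da$. Hence
$$
\mathbb E[y^2]=c(\underline\theta+)+\int2(s+b)S(s)\,da(s),\qquad \mathbb E[\theta y]=\int[s+r(s)]S(s)\,da(s).
$$
Obedience makes these two expressions equal, so
$$
0\le c(\underline\theta+)=\int[r(s)-s-2b]\,S(s)\,da(s).
$$
On $\Theta$, $r(s)\le-\underline\theta\le b$ and $-s<b$, so the integrand is negative. Thus $a$ is constant and $\mathbb E[y^2]=\mathbb E[\theta y]=0$. ∎

### Proof of Theorem 2

An optimal rule attains the bound in Lemma 2, so its recommendation minimizes $\Gamma(\theta,\cdot)$ almost surely. By the strict part of Lemma 3, the brackets in (A8) and (A9) are positive. Low types therefore receive $\theta+b$, and pooled types receive $y_1$.

Since $u>0$, $\gamma$ is strictly concave on $(\underline\theta+b,y_1)$. For $x>\theta_2$, the expression (A7) then vanishes only at $x$ and $\ell(x)$. Let $\tilde k(x)$ be the probability of $\ell(x)$. Obedience requires
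$$
\int_B\tilde k\,(W-b)\,dF=b\Pr(\theta\in t(B))
$$
for every Borel set $B$ of high types. Hence $\tilde k=k$ almost everywhere. ∎

### Proof of Corollary 1

An equilibrium of a negotiation induces a feasible rule. Suppose that rule is optimal, so that it coincides with $\pi^*$ by Theorem 2.

Split each round into two steps, disclosing first the sender's message and then the receiver's. Let $\mathcal F_n$ be the public information after $n$ steps. For high types, define
$$
k_n=\Pr(y=\ell(\theta)\mid\theta,\mathcal F_n).
$$
Then $k_0=k(\theta)$. The action $y$ is determined by the public history, so $k_n\to\mathbf 1\{y=\ell(\theta)\}$ almost surely.

A high type's continuation loss is $b^2+k_n(W^2-b^2)$, which is strictly increasing in $k_n$. She is almost surely indifferent among the messages she sends. Therefore $k_{n+1}=k_n$ at each step that discloses her message.

Because $y=\mathbb E[\theta\mid\mathcal F_\infty]$, every Borel set $B$ of high types satisfies
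$$
\mathbb E\bigl[(\theta-\ell(\theta))\,k_n\,\mathbf 1_B(\theta)\mid\mathcal F_n\bigr]=b\Pr(\theta\in t(B)\mid\mathcal F_n).
$$
Letting $B$ range over a countable generating algebra shows that the public posterior determines $k_n$ as a function of $\theta$, almost everywhere under that posterior. The receiver's message leaves the posterior unchanged. So $k_{n+1}=k_n$ at these steps as well.

It follows that $k(\theta)=\mathbf 1\{y=\ell(\theta)\}$ almost surely on the high region. This contradicts $0<k<1$. ∎
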